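\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\BA}{{\mathbb A}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BX}{{\mathbb X}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CY}{{\mathcal Y}}
\newcommand{\CZ}{{\mathcal Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\sHom}{\mathcal{H}om}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\begin{document}
\title{Real root bundles on weighted projective lines and tree normal forms}
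\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E$ be an indecomposable vector bundle on a weighted projective line whose
class is a real root. We prove that $E$ is a generic iterated extension of line
bundles, and that it can be glued from these line bundles along a tree whose
edges carry powers of the coordinate. Moreover, the splitting type of $E$ and
the dimension of its endomorphism algebra depend neither on the characteristic
nor on the position of the weighted points.
\end{abstract}

\section{Introduction and the main results}

We fix an algebraically closed field $k$ of arbitrary characteristic, a
coordinate $z$ on $\BP^1$, distinct points $a_1,\ldots,a_t\in k$ with $t\geq1$,
and positive integers $p_1,\ldots,p_t$. These data define a weighted projective
line $\BX$ in the sense of Geigle and Lenzing \cite{GL}. As in \cite{Len} and
\cite{CBpar}, we view the vector bundles on $\BX$ as parabolic bundles. Thus a
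\emph{bundle} $E$ is a vector bundle on $\BP^1$ together with flags of subspaces
$$
E|_{a_s}=E_s^0\supseteq E_s^1\supseteq\cdots\supseteq E_s^{p_s}=0,
\qquad 1\leq s\leq t,
$$
and a morphism $E\to F$ has to map $E_s^i$ into $F_s^i$. The rank, the degree
and the splitting type of $E$ are those of the underlying bundle on $\BP^1$.
The \emph{class} of $E$ consists of its rank, its degree and the numbers
$e_{s,i}(E)=\dim E_s^i/E_s^{i+1}$. We write $[E,F]$ for $\dim\Hom(E,F)$.
The Euler form $\langle E,F\rangle=[E,F]-\dim\Ext^1(E,F)$ depends only on the
classes of $E$ and $F$.

Crawley-Boevey proved an analogue of Kac's theorem for $\BX$
(\cite[Thm.~1]{CBkac}). The classes of the indecomposable bundles are the roots
of positive rank in a root system which depends only on $p_1,\ldots,p_t$.
A root $\alpha$ is either real, with $\langle\alpha,\alpha\rangle=1$, or
imaginary, with $\langle\alpha,\alpha\rangle\leq0$. For a real root there is
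exactly one indecomposable bundle, up to isomorphism. We call it a \emph{real
root bundle}. The proof uses Hall algebras over finite fields, and it leaves
open the problem of describing these bundles.

For quivers, Ringel showed that exceptional modules are tree modules
\cite{Rtree}, and asked for an indecomposable tree module for each positive
root (\cite{Rprob}; see \cite{Wei} and \cite{Wie} for results on this question).
For weighted projective lines, the indecomposable bundles are classified in the
domestic and tubular cases (\cite{GL}, \cite{LM}), and matrices for modules
over the corresponding canonical algebras are given in \cite{KuM} and
\cite{Mel}. In the wild case the closest results are those of K\k{e}dzierski
and Meltzer, who established Schofield induction for exceptional sheaves
\cite{KM1} and deduced normal forms for almost all exceptional modules
\cite{KM2}. These results need $\Ext^1(E,E)=0$, whereas a real root bundle can
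have arbitrarily many endomorphisms and self-extensions.

We solve the problem for all real roots and all weights. Let $L_1,\ldots,L_r$
be line bundles. Each $L_i$ is determined by its degree $n_i$ and by the
indices $w_{i,s}$ such that $e_{s,w_{i,s}}(L_i)=1$. Let $K=k(z)$, let
$\CO_\infty\subset K$ be the local ring of $\infty$, and let $e_1,\ldots,e_r$ be
the standard basis of $K^r$. An upper unitriangular matrix $g\in\GL_r(K)$
defines a bundle $E(g)$. Its module of sections over $\BA^1$ is $k[z]^r$, the
space $E(g)_s^l$ is spanned by the $e_i$ with $w_{i,s}\geq l$, and its stalk at
$\infty$ is
$$
g\Lambda,\qquad\text{where}\quad
\Lambda=\bigoplus_{i=1}^r\CO_\infty z^{n_i}e_i .
$$
This bundle has a filtration with the factors $L_1,\ldots,L_r$. Let $d_{ij}$ be
the number of $s$ with $w_{j,s}>w_{i,s}$. The monomials
\begin{equation}\label{range}
z^m,\qquad n_i-n_j<m<d_{ij},
\end{equation}
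represent a basis of $\Ext^1(L_j,L_i)$. Let $\CZ(L_1,\ldots,L_r)$ be the affine
space of upper unitriangular matrices $g$ such that $g_{ij}$ is a linear
combination of the monomials \eqref{range} for all $i<j$.

\begin{thm}\label{main1}
Let $E$ be a real root bundle of rank $r$. Then there are line bundles
$L_1,\ldots,L_r$ with the following properties.
\begin{enumerate}
\item[(1)] $E\simeq E(g)$ for all $g$ in a dense open subset of
$\CZ(L_1,\ldots,L_r)$.
\item[(2)] $E\simeq E(g)$ for some $g\in\CZ(L_1,\ldots,L_r)$ with exactly $r-1$
nonzero entries above the diagonal. Each of these entries is a power of $z$,
and their positions are the edges of a tree on $\{1,\ldots,r\}$.
\end{enumerate}
\end{thm}

Part (2) answers the counterpart of Ringel's question for the real roots of
$\BX$. We do not settle the case of imaginary roots. Note also that our normal
form describes a transition matrix, while that of \cite{KM2} describes the
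matrices of a module over the canonical algebra.

The second theorem shows that two basic invariants of a real root bundle never
jump.

\begin{thm}\label{main2}
Let $E$ be a real root bundle. Then $[E,E]$ and the splitting type of $E$ are
determined by $p_1,\ldots,p_t$ and the class of $E$. They do not depend on the
field $k$ or on the points $a_1,\ldots,a_t$.
\end{thm}

Real roots are also the numerical data of rigid local systems (see \cite{Katz}
and \cite{CBpar}). Our proof gives the following description of the bundles
underlying rigid connections; $\zeta$-connections are defined in
Section~\ref{conn}.

\begin{cor}\label{rigid}
Let $k=\BC$, and let $E$ be a bundle with $\langle E,E\rangle=1$ which admits
an irreducible $\zeta$-connection for some $\zeta$. Then $E\simeq E(g)$ for some
line bundles $L_1,\ldots,L_r$ and some $g\in\CZ(L_1,\ldots,L_r)$ whose nonzero
entries above the diagonal are powers of $z$ placed at the edges of a forest.
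\end{cor}

Section~\ref{higgs} recalls Serre duality and introduces the notion of a
nilpotent bundle. We show that real root bundles are nilpotent in
Section~\ref{conn} for characteristic zero, and in Section~\ref{red} for
positive characteristic. The main step is Proposition~\ref{key} in
Section~\ref{gen}, which allows an induction on the rank of a nilpotent bundle.
Section~\ref{forest} contains a lemma on group actions. The two theorems are
proved in Sections~\ref{proof1} and \ref{proof2}, and Section~\ref{example}
presents a family of examples.

\section{Extensions and Higgs fields}\label{higgs}

Let $E_K$ denote the generic fibre of a bundle $E$. Each subspace of $E_K$
defines a subbundle $Y$ of $E$, with the flags $Y|_{a_s}\cap E_s^i$, and a
quotient $X=E/Y$, with the images of the flags of $E$. The sequence
$0\to Y\to E\to X\to0$ splits locally, compatibly with the flags. Let
$\sHom(E,F)$ be the locally free sheaf on $\BP^1$ of local morphisms. Then
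$$
\Ext^1(E,F)=H^1(\BP^1,\sHom(E,F)),
$$
and we have the usual six term exact sequences in both variables. Pushouts and
pullbacks of extensions will be written as products. By the Riemann--Roch
theorem,
\begin{multline}\label{euler}
\langle E,F\rangle=\rk E\cdot\rk F+\rk E\cdot\deg F-\deg E\cdot\rk F\\
-\sum_s\sum_{i>j}e_{s,i}(E)\,e_{s,j}(F).
\end{multline}

Let $\omega$ be the canonical sheaf of $\BP^1$ and let $D$ be the reduced
divisor with support $\{a_1,\ldots,a_t\}$. We denote by $\Omega(E,F)$ the space
of $\CO$-linear maps $E\to F\otimes\omega(D)$ whose residue at $a_s$ sends
$E_s^i$ into $F_s^{i+1}$, for all $s$ and $i$. These residues form the
annihilator, under the trace pairing, of the flag preserving maps
$F|_{a_s}\to E|_{a_s}$. Hence Serre duality on $\BP^1$ gives an isomorphism
\begin{equation}\label{serre}
\Ext^1(F,E)^*\simeq\Omega(E,F),
\end{equation}
natural in $E$ and $F$.

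Dividing by $dz$, we regard the elements of $\Omega(E,F)$ as $K$-linear maps
$E_K\to F_K$. The elements of $\Omega(E,E)$ are the \emph{Higgs fields} on $E$.
We say that the bundle $E$ is \emph{nilpotent} if there is an integer $m$ such
that
$$
\xi_1\xi_2\cdots\xi_m=0\qquad\text{for all }\xi_1,\ldots,\xi_m\in\Omega(E,E).
$$
If $E$ is nilpotent and nonzero, then its Higgs fields have a nonzero common
kernel in $E_K$.

An extension of algebraically closed ground fields does not change $[E,E]$ or
the splitting type of $E$, and it preserves and reflects both indecomposability
and nilpotency.

\section{Connections and iterated integrals}\label{conn}

Assume for the moment that $k=\BC$. Let $\zeta=(\zeta_{s,i})$, where
$0\leq i<p_s$, be a family of complex numbers. A \emph{$\zeta$-connection} on
$E$ is a connection $\nabla:E\to E\otimes\omega(D)$ such that
$$
(\Res_{a_s}\nabla-\zeta_{s,i})(E_s^i)\subseteq E_s^{i+1}
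\qquad\text{for all $s$ and $i$.}
$$
It is \emph{irreducible} if it preserves no nonzero proper subbundle. Put
$$
\deg_\zeta E=\deg E+\sum_{s,i}\zeta_{s,i}\,e_{s,i}(E).
$$
The parabolic version of Weil's theorem (\cite[Thm.~7.1]{CBpar}) states that
$E$ admits a $\zeta$-connection if and only if $\deg_\zeta E'=0$ for every
indecomposable direct summand $E'$ of $E$. As in \cite{CBpar}, we apply it to
a generic $\zeta$.

\begin{lem}\label{exist}
A real root bundle $E$ admits an irreducible $\zeta$-connection for some
$\zeta$.
\end{lem}

\begin{proof}
The equation $\deg_\zeta E=0$ defines an affine hyperplane in the space of all
$\zeta$. Let $F$ be a bundle with $0<\rk F<\rk E$. If $\deg_\zeta F$ vanished on
this hyperplane, then the class of $F$ would be $c$ times the class of $E$, with
$0<c<1$. This is impossible, since $\langle E,F\rangle=c$ is an integer. There
are only countably many classes, so we can choose $\zeta$ with $\deg_\zeta E=0$
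and $\deg_\zeta F\neq0$ for all such $F$. Then $E$ has a $\zeta$-connection. It
is irreducible, because an invariant subbundle inherits a $\zeta$-connection.
\end{proof}

Rigidity is known to force nilpotency of a single Higgs field or $p$-curvature
in other settings (see \cite{EG}). We need nilpotency of all the Higgs fields
simultaneously, and we obtain it from iterated integrals in the sense of Chen
\cite{Chen}.

\begin{prop}\label{integrals}
Let $E$ be a bundle with $\langle E,E\rangle=1$ which admits an irreducible
$\zeta$-connection $\nabla$. Then $E$ is nilpotent.
\end{prop}

\begin{proof}
Let $f\in\End(E)$. The commutator $[\nabla,f]$ is $\CO$-linear, and its residues
act as zero on the spaces $E_s^i/E_s^{i+1}$. So it is a Higgs field. The
characteristic polynomial of $f$ has constant coefficients. If $[\nabla,f]=0$,
then the eigenspaces of $f$ define invariant subbundles, and $f$ is a scalar.
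Since $\dim\Omega(E,E)=[E,E]-1$ by \eqref{serre}, every Higgs field is of the
form $[\nabla,f]$.

Let $r=\rk E$, fix $c\in\BC\setminus\{a_1,\ldots,a_t\}$ and put $u=z-c$. In a
horizontal basis of $E$ near $c$, endomorphisms and Higgs fields become
$r\times r$-matrices over $\BC[[u]]$, and $[\nabla,f]$ becomes the derivative
$f'$. Let $W$ be the finite dimensional space spanned by the products $fC$,
where $f\in\End(E)$ and $C$ is a constant matrix. It contains all constant
matrices.

Let $\xi$ be a Higgs field and $f\in\End(E)$. Then $\xi f$ is a Higgs field, so
$\xi f=h'$ for some $h\in\End(E)$, and
$$
\int_0^u\xi fC\,du=hC-h(0)C\in W.
$$
Thus $W$ is stable under the operators $w\mapsto\int_0^u\xi w\,du$. Applying $m$
of them to the identity matrix, we see that $W$ contains an element of the form
$$
\frac{u^m}{m!}\,\xi_1(0)\cdots\xi_m(0)+(\text{terms of higher order}),
$$
for any Higgs fields $\xi_1,\ldots,\xi_m$. The orders of the nonzero elements of
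$W$ are bounded. Hence $\xi_1(0)\cdots\xi_m(0)=0$ for all large $m$, with a
bound independent of the $\xi_i$.

So the values of the Higgs fields at $c$ generate a nilpotent algebra of
$r\times r$-matrices, and any product of $r$ Higgs fields vanishes at $c$. As
$c$ was arbitrary, such a product is zero.
\end{proof}

A bundle over a field of characteristic zero is defined over a countable
algebraically closed subfield, and this subfield embeds in $\BC$. Therefore
Lemma~\ref{exist} and Proposition~\ref{integrals} have the following
consequence.

\begin{cor}\label{charzero}
In characteristic zero, every real root bundle is nilpotent.
\end{cor}

\section{Reduction of indecomposable bundles}\label{red}

In this section $R$ is a complete discrete valuation ring with residue field $k$
and field of fractions $F$, and the points $a_s$ are lifted to elements of $R$.
By a finite extension of $R$ we mean its integral closure in a finite extension
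of $F$. This is again a complete discrete valuation ring with residue field $k$.
A bundle over $R$ is a vector bundle on $\BP^1_R$ with flags of direct summands
along the sections $a_s$.

\begin{prop}\label{reduction}
Let $E$ and $E_0$ be the real root bundles of the same class over
$\overline F$ and $k$, respectively. Then $[E,E]=[E_0,E_0]$, and $E$ and $E_0$
have the same splitting type. Moreover, they are the geometric fibres of a
bundle over a finite extension of $R$.
\end{prop}

\begin{proof}
After a twist we may assume that the underlying bundle of $E$ is globally
generated. Let $r$ be its rank and $d$ its degree. Let $\CH$ be the $R$-scheme
parametrizing the fibrewise injective maps $\CO(-1)^d\to\CO^{d+r}$ on $\BP^1$,
together with flags of the given dimensions in the fibres of the cokernel at the
points $a_s$. The group $G=\GL_d\times\GL_{d+r}$ acts on $\CH$. Such a
resolution of a globally generated bundle is functorial. Hence, on the geometric
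fibres of $\CH$, the orbits are the isomorphism classes and the stabilizers are
the automorphism groups.

Call a one-parameter subgroup $T$ of $G$ \emph{splitting} if it is diagonal with
weights $0$ and $1$, and both weights occur in the second factor. A geometric
point of $\CH$ represents a decomposable bundle if and only if some point of its
orbit is fixed by a splitting subgroup.

After extending $R$, the bundle $E$ is defined over $F$. Its underlying bundle
extends to $\BP^1_R$ with constant splitting type, and its flags extend as well.
This gives a point $h\in\CH(R)$. Let $O\subseteq\CH_F$ be the orbit of $h_F$.
Let $Z$ be the closure of $O$ in $\CH$, and let $\partial$ be the closure of
$Z_F\setminus O$. Both are $G$-stable. The scheme $Z$ is integral and flat over
$R$, and $Z_k$ contains $h_k$. So $Z_k$ is nonempty of pure dimension $\dim O$,
while $\dim\partial_k<\dim O$.

We claim that the indecomposable bundles are dense in every irreducible
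component $W$ of $Z_k$. Suppose this fails for $W$. The normalization
$\nu:\widetilde Z\to Z$ is finite and $G$-equivariant. Let $\widetilde W$ be a
reduced irreducible component of $\widetilde Z_k$ mapping onto $W$, and let $x$
be a general closed point of $\widetilde W$. Then $\widetilde Z$ and
$\widetilde W$ are regular at $x$, no other component of $\widetilde Z_k$
contains $x$, and $\nu(x)$ is a decomposable bundle outside $\partial$.
Translating $x$, we may assume that $\nu(x)$ is fixed by a splitting subgroup
$T$. Then $T$ fixes $x$, since $\nu$ is finite.

The scheme $\CH$ is a $T$-stable locally closed subscheme of a projective space
over $R$ with a linear action of $T$, so it is covered by $T$-stable affine open
subsets. Hence $x$ has a $T$-stable affine neighbourhood $\Spec A$. Here
$A=\bigoplus A_n$ is a graded domain, and the maximal ideal $\fm$ of $x$
contains $A_n$ for all $n\neq0$. The ideal of $\widetilde W$ is homogeneous, so
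its localization at $\fm$ is generated by a homogeneous element $f$. For a
uniformizer $\varpi$ of $R$ we have
$$
u\varpi=vf^e\qquad\text{with }u,v\in A\setminus\fm\text{ and }e\geq1.
$$
The components of degree zero give $u_0\varpi=v_nf^e$, where $n=-e\deg f$. Since
$u_0\notin\fm$, the element $v_n$ is a unit of $A_\fm$. Thus $\deg f=0$.

We complete $f$ to a regular system of parameters of $A_\fm$ consisting of
homogeneous elements of $A$. Let $I$ be the ideal of $A$ generated by the
parameters of nonzero degree. Then $IA_\fm$ is a prime ideal containing neither
$f$ nor $\varpi$. The rings $A/(I+\fm^l)$ are concentrated in degree zero,
because $\fm/(I+\fm^2)$ is. By Krull's intersection theorem, $IA_\fm$ contains
$A_n$ for all $n\neq0$. So this prime ideal is a $T$-fixed point of
$\widetilde Z_F$ specializing to $x$. Its image in $Z_F$ is decomposable and
therefore lies outside $O$. Hence $\nu(x)\in\partial$, a contradiction. This
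proves the claim.

Since $E_0$ is the only indecomposable bundle of its class, $Z_k$ is the closure
of the orbit $O_0$ of $E_0$. Hence $\dim O_0=\dim O$, which means that
$[E_0,E_0]=[E,E]$. Choose a closed point of $O_0\setminus\partial$. As $Z$ is
flat, this point lifts to a point of $Z$ with values in a finite extension of
$R$. The generic fibre of the lift lies in $O$, so we obtain the required
bundle. Finally, applying semicontinuity to this bundle and to the point
$h_k\in\overline{O}_0$, we get for the underlying bundles
$$
h^0(E(n))\leq h^0(E_0(n))\leq h^0(h_k(n))=h^0(E(n))
$$
for all integers $n$. Thus the splitting types agree.
\end{proof}

\begin{cor}\label{nilpotent}
In any characteristic, every real root bundle is nilpotent.
\end{cor}

\begin{proof}
By Corollary~\ref{charzero} we may assume that $k$ has positive characteristic.
Let $E_0$ be a real root bundle over $k$. We apply Proposition~\ref{reduction}
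to the ring of Witt vectors of $k$. The local Higgs fields of the resulting
bundle form a locally free sheaf, whose formation commutes with base change.
On both fibres its space of global sections has dimension $[E_0,E_0]-1$. So every
Higgs field on $E_0$ lifts. Long products of the lifts vanish on the generic
fibre by Corollary~\ref{charzero}, and hence they vanish on the special fibre.
\end{proof}

\section{Generic extensions}\label{gen}

In this section $E$ is a nonzero nilpotent bundle, and $S$ is the nonzero
subbundle defined by the common kernel of its Higgs fields. The \emph{parabolic
degree} of a line bundle with degree $n$ and indices $w_s$ is
$n+\sum_sw_s/p_s$. We choose a line subbundle $L$ of $S$ of maximal parabolic
degree.

\begin{lem}\label{socle}
The evaluation map $L\otimes\Hom(L,S)\to S$ is an isomorphism onto a subbundle
$Y$ of $S$, and $\Hom(Y,S/Y)=0$.
\end{lem}

\begin{proof}
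A nonzero morphism of line bundles which is not an isomorphism raises the
parabolic degree. Hence every nonzero $\sigma:L\to S$ is an isomorphism onto a
subbundle. This means that $\sigma$ vanishes nowhere, and that the image of
$\sigma|_{a_s}$ lies in $S_s^{w_s}$ but not in $S_s^{w_s+1}$, where the $w_s$
are the indices of $L$. The first claim follows. Now $\Hom(L,Y)=\Hom(L,S)$, and
$\Ext^1(L,L)=H^1(\BP^1,\CO)=0$. Therefore $\Hom(L,S/Y)=0$.
\end{proof}

We put $X=E/Y$ and let $\varepsilon\in\Ext^1(X,Y)$ be the class of the sequence
$$
0\to Y\xrightarrow{\iota}E\xrightarrow{\pi_0}X\to0.
$$

\begin{prop}\label{key}
The bundle $X$ is nilpotent, and $[E,E]=[X,X]+\langle E,Y\rangle$.
\end{prop}

\begin{proof}
All Higgs fields on $E$ vanish on $Y$. So they are exactly the maps
$\theta\pi_0$ with $\theta\in\Omega(X,E)$, and the common kernel of the elements
of $\Omega(X,E)$ is $S/Y$. By Lemma~\ref{socle},
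\begin{equation}\label{detect}
\varphi\in\Hom(Y,X)\text{ and }\Omega(X,E)\,\varphi=0
\quad\Longrightarrow\quad\varphi=0.
\end{equation}

Let $\pi\in\Hom(E,X)$. For $\theta\in\Omega(X,E)$, the map $\theta\pi$ is a
Higgs field on $E$, so $\theta\pi\iota=0$. Hence $\pi\iota=0$ by
\eqref{detect}, and we conclude that $[E,X]=[X,X]$. By \eqref{serre}, the map
$\Ext^1(E,\iota)$ is dual to the restriction $\Omega(E,E)\to\Omega(Y,E)$, which
is zero. Thus the sequence
\begin{equation}\label{four}
0\to\Hom(E,Y)\to\Hom(E,E)\to\Hom(E,X)
\xrightarrow{\pi\mapsto\varepsilon\pi}\Ext^1(E,Y)\to0
\end{equation}
is exact. This proves the formula.

Next we show that $\Omega(X,X)$ is spanned by the products $\pi\theta$ with
$\pi\in\Hom(E,X)$ and $\theta\in\Omega(X,E)$. Let $\eta\in\Ext^1(X,X)$ be
orthogonal to all these products. By \eqref{serre}, $\eta\pi=0$ in
$\Ext^1(E,X)$ for every $\pi$. Taking $\pi=\pi_0$, we get
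$\eta=\varphi\varepsilon$ for some $\varphi\in\Hom(Y,X)$. Then
$\varphi\varepsilon\pi=0$ for every $\pi$, and \eqref{four} shows that
$\Ext^1(E,\varphi)=0$. By duality $\Omega(X,E)\,\varphi=0$. Hence $\varphi=0$ by
\eqref{detect}, and $\eta=0$, as required.

Finally,
$$
(\pi_1\theta_1)(\pi_2\theta_2)\cdots(\pi_m\theta_m)
=\pi_1(\theta_1\pi_2)\cdots(\theta_{m-1}\pi_m)\theta_m
$$
contains a product of $m-1$ Higgs fields on $E$. So $X$ is nilpotent.
\end{proof}

By induction on the rank we obtain the following filtration.

\begin{cor}\label{filtration}
A nilpotent bundle $E$ has subbundles $0=E_0\subset E_1\subset\cdots\subset
E_l=E$ such that each $Y_c=E_c/E_{c-1}$ is a direct sum of copies of one line
bundle, and
$$
[E,E]=\sum_{c\leq d}\langle Y_d,Y_c\rangle.
$$
\end{cor}

\section{Open orbits and forests}\label{forest}

Here we consider a connected linear algebraic group $P$ acting on $k^n$ with an
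open orbit $U$, and a closed subgroup $B$ such that $P/B$ is complete. We assume
that $B$ contains a torus $T=(k^*)^r$ whose coordinates extend to characters
$\tau_1,\ldots,\tau_r$ of $B$. To each coordinate $x_l$ of $k^n$ there is
attached an edge between two distinct vertices $i,j\in\{1,\ldots,r\}$, and we
put $\chi_l=\tau_i/\tau_j$. We assume that
\begin{equation}\label{triangular}
x_l(f\cdot y)=\chi_l(f)\,x_l(y)+\varphi_l(f,x_1(y),\ldots,x_{l-1}(y)),
\qquad f\in B,
\end{equation}
where the regular function $\varphi_l$ vanishes for $f\in T$.

The next proof normalizes one coordinate at a time, as in the algorithms of
Belitskii (see \cite{Ser}) and Goodwin \cite{Goo}. The completeness of $P/B$
ensures that no parameter appears.

\begin{lem}\label{forestlem}
The orbit $U$ contains a point $y\in\{0,1\}^n$ such that the edges attached to
its nonzero coordinates form a forest. Moreover, $x_l(y)=0$ whenever some point
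of $U$ has the first $l$ coordinates $x_1(y),\ldots,x_{l-1}(y),0$.
\end{lem}

\begin{proof}
Let $\rho_l:k^n\to k^l$ be the projection to the first $l$ coordinates. By
\eqref{triangular}, $B$ acts on $k^l$ and $\rho_l$ is equivariant. Starting with
$l=0$, we construct points $y_l\in\{0,1\}^l$ with two properties:
\begin{enumerate}
\item[(a)] the edges attached to the nonzero coordinates of $y_l$ form a forest,
and their characters are trivial on the stabilizer of $y_l$ in $B$;
\item[(b)] the set $C_l=U\cap\rho_l^{-1}(By_l)$ is nonempty and closed in $U$.
\end{enumerate}
Suppose $y_l$ is constructed and $l<n$. Its stabilizer $H$ acts on the line
$\{y_l\}\times k$ by affine maps with linear part $\chi_{l+1}$. The set
$$
V=\{c\in k;\;(y_l,c)\in\rho_{l+1}(U)\}
$$
is nonempty, open and $H$-stable. If $H$ is transitive on the line, then we put
$y_{l+1}=(y_l,0)$, and $C_{l+1}=C_l$. So assume that $H$ is not transitive.

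Suppose first that the edge attached to $x_{l+1}$ joins two different components
of the forest. Then $T\cap H$ is transitive on $k^*$, so the orbits of $H$ are
$\{0\}$ and $k^*$. Accordingly $By_l\times k$ consists of two $B$-orbits, and
the smaller one, $B(y_l,0)$, is closed in it. If $0\in V$, we put
$y_{l+1}=(y_l,0)$. Otherwise we put $y_{l+1}=(y_l,1)$. In the latter case
$C_{l+1}=C_l$, and $\chi_{l+1}$ is trivial on the new stabilizer, because $H$
fixes $0$. In both cases (a) and (b) hold.

Suppose now that both ends of the edge lie in one component. We show that this
cannot happen. By (a), $\chi_{l+1}$ is trivial on $H$. So $H$ acts through a
finite group of translations, and there is a nonconstant $H$-invariant
polynomial $q$. We define a function
$$
\psi:By_l\times k\to k,\qquad\psi(f\cdot(y_l,c))=q(c)\quad(f\in B).
$$
The map $B\times k\to By_l\times k$, $(f,c)\mapsto f\cdot(y_l,c)$, is the
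product of the orbit map with the identity of $k$, up to an automorphism of
$B\times k$. Hence it is surjective and flat, and so universally open. It
follows that the graph of $\psi$ is closed in $(By_l\times k)\times\BP^1$. Fix
$u\in U$. By (b), the set
$$
\{(f,c)\in P\times\BP^1;\;f\cdot u\in C_l
\text{ and }c=\psi(\rho_{l+1}(f\cdot u))\}
$$
is closed, and it is stable under left multiplication by $B$. Since
$B\backslash P$ is complete, its image in $\BP^1$ is closed. But this image is
$q(V)$, which is infinite and does not contain $\infty$. This is a
contradiction.

The point $y=y_n$ has the required properties, since we have chosen the value
$0$ whenever $0\in V$.
\end{proof}

\section{Proof of Theorem~\ref{main1}}\label{proof1}

Let $E$ be any nilpotent bundle of rank $r$, and take the filtration of
Corollary~\ref{filtration}. We list the line bundle summands of
$Y_1,\ldots,Y_l$, in this order and with multiplicities, as $L_1,\ldots,L_r$.
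Let $b(i)$ be the index of the factor containing $L_i$. This divides
$r\times r$-matrices into blocks. The filtration splits over the affine line,
compatibly with the flags. Lifting bases of the stalks of the $Y_c$ at $\infty$,
we get $E\simeq E(g_0)$ for a block unitriangular matrix $g_0\in\GL_r(K)$.

The degree of an element of $K$ is its pole order at $\infty$. We choose an
integer $N$ which exceeds $t$, all $|n_i-n_j|$ and the degrees of the entries of
$g_0$, and we put $N_{ij}=N(b(j)-b(i))$. Let $\CG$ be the group of block upper
triangular matrices $h$ over $K$ such that $\deg h_{ij}\leq N_{ij}$ and the
diagonal blocks are invertible over $\CO_\infty$. It contains $g_0$. The
stabilizer $\CG_0$ of $\Lambda$ in $\CG$ is given by the conditions
$\deg h_{ij}\leq n_i-n_j$. Let $\CY$ be the affine space of upper unitriangular
matrices $g$ such that, for $i<j$, the entry $g_{ij}$ is a linear combination of
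the monomials
$$
z^m,\qquad n_i-n_j<m\leq N_{ij}.
$$
This range is empty if $b(i)=b(j)$. The space $\CY$ contains
$\CZ=\CZ(L_1,\ldots,L_r)$.

Every $h\in\CG$ has a unique factorization $h=g\gamma$ with $g\in\CY$ and
$\gamma\in\CG_0$. Indeed, in terms of blocks, this equation says that
$\gamma_{dd}=h_{dd}$ and
$$
g_{cd}+\gamma_{cd}\gamma_{dd}^{-1}
=\Big(h_{cd}-\sum_{c<e<d}g_{ce}\gamma_{ed}\Big)\gamma_{dd}^{-1},\qquad c<d.
$$
It is solved by induction on $d-c$, by cutting the Laurent expansions at
$\infty$ into two parts. Since $E(h)=E(g)$ for block unitriangular $h$, we may
assume that $g_0\in\CY$.

Let $q_{ij}$ be the product of the $z-a_s$ with $w_{j,s}>w_{i,s}$, so that
$\deg q_{ij}=d_{ij}$. Let $P$ consist of the matrices $f\in\CG$ with
$f_{ij}\in q_{ij}k[z]$ for all $i$ and $j$. These are the elements of $\CG$
preserving $k[z]^r$ and the flags. They form a connected linear algebraic group,
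and their diagonal blocks are constant. By the formulas above, $P$ acts
algebraically on $\CY=\CG/\CG_0$. Each $f\in P$ is an isomorphism
$E(g)\to E(f\cdot g)$.

A position $(i,j)$ with $b(i)\leq b(j)$ contributes $N_{ij}+1-d_{ij}$ to
$\dim P$ and $N_{ij}-n_i+n_j$ to $\dim\CY$. By \eqref{euler}, the difference is
$\langle L_j,L_i\rangle$. So Corollary~\ref{filtration} gives
$$
\dim P-\dim\CY=[E,E].
$$
The stabilizer of $g_0$ is contained in $\End(E(g_0))$, and hence has dimension
at most $[E,E]$. Therefore the orbit $U=P\cdot g_0$ is open in $\CY$.

Let $B$ and $T$ be the groups of upper triangular and of diagonal matrices in
$P$. Then $P/B$ is a product of flag varieties. Let $f\in B$ and $g\in\CY$, and
write $fg=g'\gamma$ with $g'=f\cdot g$. Then $\gamma$ is upper triangular with
the same diagonal as $f$, and the entries with $i<j$ satisfy
\begin{equation}\label{action}
f_{jj}g'_{ij}+\gamma_{ij}
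=f_{ii}g_{ij}+f_{ij}+\sum_{i<e<j}(f_{ie}g_{ej}-g'_{ie}\gamma_{ej}).
\end{equation}
The coordinates of $\CY$ are the coefficients of the monomials $z^m$ in the
entries $g_{ij}$. We order them by increasing $j-i$, then by $i$, and then by
decreasing $m$. To the coefficients of $g_{ij}$ we attach the edge between $i$
and $j$. By induction on $j-i$, equation \eqref{action} shows that
\eqref{triangular} holds with $\tau_i(f)=f_{ii}$.

Consider the coefficient of $z^m$ in $g_{ij}$, where $m\geq d_{ij}$. By
\eqref{action}, the elementary matrix with the entry $cz^{m-d_{ij}}q_{ij}$ at
the position $(i,j)$ adds $c$ to this coordinate and changes no earlier one.
This has two consequences. First, every $P$-orbit meets $\CZ$. So $U\cap\CZ$ is
a dense open subset of $\CZ$, on which $E(g)\simeq E$. Secondly, the point
$g\in U$ provided by Lemma~\ref{forestlem} belongs to $\CZ$. A forest has no
multiple edges, so the nonzero entries of $g$ above the diagonal are powers of
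$z$, placed at the edges of a forest.

Together with Proposition~\ref{integrals}, this proves Corollary~\ref{rigid}.
If $E$ is a real root bundle, then it is nilpotent by
Corollary~\ref{nilpotent}. The components of the forest give a direct sum
decomposition of $E(g)$. Since $E$ is indecomposable, the forest is a tree.
\qed

\section{Proof of Theorem~\ref{main2}}\label{proof2}

Applying Proposition~\ref{reduction} to the ring of Witt vectors, we may assume
that $k$ has characteristic zero. Let $k'$ be an algebraic closure of the field
$k(b_1,\ldots,b_t)$ of rational functions. We apply Proposition~\ref{reduction}
to $R=k'[[x]]$ and the points $a_s+b_sx$, which are algebraically independent
over $\BQ$. It follows that $[E,E]$ and the splitting type of $E$ are those of
the real root bundle of the same class over an algebraic closure of
$\BQ(y_1,\ldots,y_t)$, with the indeterminates $y_s$ as weighted points. The
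latter bundle depends only on the weights and the class.
\qed

\section{Example}\label{example}

Let $u,v\geq1$ and $t=u+v+2$, and let all the weights be equal to $2$. Then
$\BX$ is wild unless $u=v=1$. Let $\CO$ be the line bundle of degree $0$ with
all indices $0$, and let $L$ be the line bundle of degree $-u-1$ with all
indices $1$. Then
$$
[\CO,L]=[L,\CO]=0,\qquad\dim\Ext^1(\CO,L)=u,\qquad\dim\Ext^1(L,\CO)=v.
$$
We take the sequence consisting of $v$ copies of $\CO$, then $L$, and then $u$
copies of $\CO$. Let $g$ be the unitriangular matrix whose nonzero entries above
the diagonal are
$$
g_{i,v+1}=z^{u+1+i}\quad(1\leq i\leq v),\qquad
g_{v+1,v+1+j}=z^{-j}\quad(1\leq j\leq u).
$$
Its graph is a star. The bundle $E=E(g)$ has rank $r=t-1$, and \eqref{euler}
gives $\langle E,E\rangle=r^2-t(r-1)=1$.

Let $E_1\subset E_2\subset E$ be the filtration with the factors $\CO^v$, $L$
and $\CO^u$. The bundles $E_2$ and $E/E_1$ are universal extensions, as in
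Ringel's reflection functors \cite{Rrefl}. Hence
$$
[E_2,\CO]=0,\qquad[\CO,E/E_1]=0,\qquad[E/E_1,E/E_1]=1.
$$
It follows that every endomorphism of $E$ is the sum of a scalar and a
composition $E\to\CO^u\to\CO^v\to E$. Thus $E$ is a real root bundle with
$$
[E,E]=1+uv\qquad\text{and}\qquad\dim\Ext^1(E,E)=uv,
$$
and $g$ is a normal form as in Theorem~\ref{main1}(2). In particular, none of
these bundles is exceptional.

\end{document}
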